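\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\order}{\mathcal{O}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Heff}{H_{\mathrm{eff}}}
\newcommand{\UFW}{U_{\mathrm{FW}}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

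\begin{document}

\title[Optimal Error in the Semi-relativistic Limit]{The Optimal Error in the Semi-relativistic Limit of the Dirac Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal error in the semi-relativistic approximation of the Dirac dynamics in static fields. The vector potential is an arbitrary element of $L^2_{\mathrm{loc}}$, and the electric potential is only required to have gradient bounded by $F$. Electronic and positronic states then decouple up to an error per unit time of at most
\[
(\mathfrak a+o(1))\,(\eps^2F^2/m)^{1/3}\exp\bigl(-\pi m^2c^3/(2\eps F)\bigr),
\]
uniformly in the fields. The exponent, the prefactor and the constant $\mathfrak a$, which is defined by an explicit differential equation, are all best possible. The effective hamiltonian has an expansion in operator norm to all orders. The bound extends to any Dirac operator with a spectral gap, including all subcritical Coulomb operators, with half the gap in place of $mc^2$.
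\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spin-$\frac12$ particle of mass $m$ in a static electromagnetic field evolves according to the Dirac equation
\begin{equation}\label{eq:dirac}
i\partial_t\Psi=\widehat H\Psi,\qquad \widehat H=\widehat H_0+V,\qquad \widehat H_0=mc^2\beta+(-ic\eps\nabla-A)\cdot\alpha
\end{equation}
on $L^2(\R^3,\C^4)$. Here $c$ is the speed of light, $\eps$ is the semiclassical parameter, the charge has been absorbed into $A$ and $V$, and $\beta=\sigma_3\otimes 1$, $\alpha_j=\sigma_1\otimes\sigma_j$ in terms of the Pauli matrices. The spectrum of $\widehat H_0$ avoids $(-mc^2,mc^2)$. States above this gap are called \emph{electronic}, those below it \emph{positronic}.

F\"urst and Lein \cite[Theorem~4.4]{FL} considered the case where $V$ and $\nabla\wedge A$ are smooth and bounded together with all their derivatives. They constructed a projection $\Pi$, a unitary $U$ and a semi-relativistic effective hamiltonian for which
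\begin{equation}\label{eq:FL}
\bigl\|\bigl(e^{-it\widehat H}-U^*e^{-it\widehat H_{\mathrm{eff}}}U\bigr)\Pi\bigr\|\le C_k\,(1+|t|)\,c^{-k}\qquad\text{for every }k .
\end{equation}
Our aim is to find the best possible right-hand side when nothing is known about the fields except a bound $|\nabla V|\le F$. The potential may then be unbounded, so that $\widehat H$ need not have any spectral gap. Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:intro}
\bigl\|\bigl(e^{-it\widehat H}-U^*e^{-it\widehat H_{\mathrm{eff}}}U\bigr)\Pi\bigr\|
\le |t|\,\bigl(\mathfrak a+o(1)\bigr)\Bigl(\frac{\eps^2F^2}{m}\Bigr)^{1/3}\exp\Bigl(-\frac{\pi m^2c^3}{2\eps F}\Bigr),
\end{equation}
where $\widehat H_{\mathrm{eff}}$ is the semi-relativistic Pauli hamiltonian plus bounded corrections which can be computed to any order. The term $o(1)$ depends only on $\eps F/(m^2c^3)$ and vanishes with it. The number $\mathfrak a\approx0.46$ is defined in Section~\ref{sec:constant}. If $\sup V-\inf V\le mc^2/2$, as happens in the setting of \cite{FL} for large $c$, the error is zero.

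The bound \eqref{eq:intro} cannot be improved, \emph{not even in the constant} (Theorem~\ref{thm:opt}). In particular, we obtain the asymptotically shortest time in which a static field of strength $F$ can turn an electronic state into a positronic one (Corollary~\ref{cor:time}).

The proof rests on the following picture. At energy $E$, electrons live where $V\le E-mc^2$ and positrons where $V\ge E+mc^2$. Inside a narrow energy window the two can therefore be told apart by a cutoff in \emph{position}. We build $\Pi$ by averaging these cutoffs over $E$. The commutator $[\widehat H,\Pi]$ is then a current through the forbidden region, and a weighted estimate with an optimal weight controls it. Earlier work is discussed in Section~\ref{sec:discussion}.

\subsection{Assumptions}
Only two properties of $\widehat H_0$ are used, so we allow more general operators than the one in \eqref{eq:dirac}.

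\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}[(i)]
\item $\widehat H_0$ is selfadjoint on $L^2(\R^3,\C^4)$. Every bounded Lipschitz function $f$ preserves its domain, and $[\widehat H_0,f]=-ic\eps\,\alpha\cdot\nabla f$.
\item The spectrum of $\widehat H_0$ avoids an interval $(E_0-\mu,E_0+\mu)$, $\mu>0$.
\item $V$ is real and Lipschitz with $\norm{\nabla V}_\infty\le F$, where $F>0$.
\end{enumerate}
\end{assumption}

The main example, which we call the \emph{magnetic case}, is \eqref{eq:dirac} with any real $A\in L^2_{\mathrm{loc}}$. Let $\mathsf p$ be the closure of $\sigma\cdot(-ic\eps\nabla-A)$ on $\mathcal C_c^\infty(\R^3,\C^2)$ and put
\[
\widehat H_0=\begin{pmatrix}mc^2&\mathsf p^*\\ \mathsf p&-mc^2\end{pmatrix}.
\]
This operator is selfadjoint and $\widehat H_0^2\ge m^2c^4$, so (ii) holds with $E_0=0$ and $\mu=mc^2$. The Leibniz rule in (i) holds for $\mathsf p$ by mollification and for $\mathsf p^*$ by duality.

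Singular potentials can be included in $\widehat H_0$. For instance, take the free operator plus $-\gamma\eps c/|x|$ with $0<\gamma<1$. Its distinguished realization has domain $\{\psi\in H^{1/2}:\widehat H_0\psi\in L^2\}$ and the gap $(-mc^2,mc^2\sqrt{1-\gamma^2})$ \cite{Nen76,Tha}. Bounded Lipschitz functions act on $H^{1/2}$, so (i) holds as well.

\subsection{Structure of the paper}
Section~\ref{sec:scaling} introduces the small parameter and the constant $\mathfrak a$, and Section~\ref{sec:tunnel} contains the weighted estimates. The semi-relativistic limit is stated and proved in Section~\ref{sec:main}, and its optimality in Section~\ref{sec:opt}. Section~\ref{sec:discussion} compares the results with the literature. Two auxiliary lemmas are proved in the appendices.

\section{Small parameter and scaling}\label{sec:scaling}

\subsection{Choice of small parameter}
We measure energies from $E_0$ in units of $\mu$, lengths in units of $\eps c/\mu$ and times in units of $1/\mu$. The hamiltonian becomes $H=D+V$ with
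\begin{equation}\label{eq:scaled}
|D|\ge1,\qquad [D,f]=-i\alpha\cdot\nabla f,\qquad |\nabla V|\le\eta:=\frac{\eps cF}{\mu^2}.
\end{equation}
In the magnetic case $\eta=\eps F/(m^2c^3)$, so $\eta\to0$ covers the limit $c\to\infty$ as well as the semiclassical and weak field limits. We write
\[
W=\alpha\cdot\nabla V,\qquad \Pi_0=1_{(0,\infty)}(D),\qquad P^\perp=1-P\ \text{ for a projection }P .
\]

\subsection{Conventions}
Throughout, $\eta$ is smaller than a universal constant. \emph{All constants and all terms $\order(\cdot)$ and $o(\cdot)$ are uniform in $D$, $V$ and the energy $E$ introduced below.} They may depend on the order $N$ of an expansion. For operators they refer to the operator norm.

Let $\mathcal C$ consist of the compactly supported elements of $\dom(D)$, and let $\theta_R=\theta(\cdot/R)$ with $\theta\in\mathcal C_c^\infty$ equal to $1$ near $0$. If $\psi$ lies in the domain of $(H|_{\mathcal C})^*$, then \eqref{eq:scaled} shows that $\theta_R\psi\in\mathcal C$ and that $\theta_R\psi\to\psi$ in graph norm. Hence $H$ is essentially selfadjoint on $\mathcal C$, which is also a core for $D$ and $V$.

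Commutators with unbounded operators are understood as forms on a core. We use the following standard facts \cite[Chapters~5 and~6]{ABG}. The bounded operators $X$ for which $[H,X]$ is bounded preserve $\dom(H)$ and satisfy $\norm{e^{itH}Xe^{-itH}-X}\le|t|\,\norm{[H,X]}$. With the norm $\norm X+\norm{[H,X]}$ they form a Banach algebra $\mathcal B_H$, which is stable under adjoints and holomorphic functional calculus.

Put $R=(D-i\nu)^{-1}$ for $\nu\in\R$. Then $\norm R^2\le(1+\nu^2)^{-1}$, and $\Pi_0=\frac12+\frac1{2\pi}\int R\,\dd\nu$ as a strong principal value. For Lipschitz $f$ (by truncation if $f$ is unbounded) we obtain
\begin{equation}\label{eq:commPi0}
[f,R]=-iR\,(\alpha\cdot\nabla f)\,R,\qquad \norm{[f,\Pi_0]}\le\tfrac12\norm{\nabla f}_\infty .
\end{equation}

\subsection{The optimal constant}\label{sec:constant}
The following lemma is proved in Appendix~\ref{app:ode}.

\begin{lem}\label{lem:ode}
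There is exactly one positive $\mathcal C^1$ function $Y$ on $\R$ with
\[
Y'(s)=\sqrt{1+sY(s)^2}.
\]
It is smooth, $Y'>0$, and $Y(s)\exp(-\frac23s_+^{3/2})$ increases to a finite limit $Y_\infty$ as $s\to\infty$. The function $M(s)=\exp\bigl(-\int_s^\infty (YY')^{-1}\bigr)$ satisfies
\[
\int_\R M'\,\dd s=1,\qquad \int_\R|s|\,M'\,\dd s<\infty,\qquad \int_\R MY'Y^{-3}\,\dd s<\infty .
\]
\end{lem}

We define
\begin{equation}\label{eq:Gamma}
\mathfrak a=2^{2/3}\,Y_\infty^{-2},\qquad \Gamma=\Gamma(\eta)=\mathfrak a\,\eta^{2/3}\,e^{-\pi/(2\eta)} .
\end{equation}
A rough numerical integration gives $\mathfrak a\approx0.46$; this value is not used in any proof.

\section{Decoupling as a tunneling problem}\label{sec:tunnel}

Fix an energy $E\in\R$ and set
\[
w=V-E,\qquad \delta=\eta^4,\qquad b=\tfrac14\log(1/\eta),\qquad P_E=1_{[-\delta,\delta]}(H-E).
\]
Functions of $w$ act as multiplication operators. Let $\chi(w)$ equal $1$ for $w\le-b\eta$, equal $0$ for $w\ge b\eta$, and be affine in between. The forbidden region is $|w|<1$, and the Agmon distance to its boundary is at least
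\[
\Phi(w)=\frac1\eta\int_{|w|}^\infty(1-v^2)_+^{1/2}\,\dd v,\qquad \Phi(0)=\frac\pi{4\eta}.
\]

\subsection{Weighted estimates}
For a real, continuous and piecewise $\mathcal C^1$ function $G(w)$ put
\[
q_G=(1-w^2)\,G^2-\eta^2G'^2 .
\]

\begin{lem}\label{lem:basic}
If $G$ has compact support and $\psi\in\ran P_E$, then $\scp\psi{q_G\psi}\le2\delta\,\norm{GP_E}^2\norm\psi^2$.
\end{lem}

\begin{proof}
The identity $DG\psi=G(H-E)\psi-(wG+iG'W)\psi$ holds on $\mathcal C$ and extends to $\dom(H)$. Since $W$ is a hermitian matrix with $W^2=|\nabla V|^2$, the last term has norm at most $n:=\scp\psi{(w^2G^2+\eta^2G'^2)\psi}^{1/2}$. From $|D|\ge1$ we get
\[
\norm{G\psi}\le n+\norm{G(H-E)\psi}\le n+\delta\,\norm{GP_E}\norm\psi .
\]
Therefore $\scp\psi{q_G\psi}=\norm{G\psi}^2-n^2\le2\norm{G\psi}\,\delta\norm{GP_E}\norm\psi$.
\end{proof}

\begin{lem}\label{lem:crude}
We have $\norm{e^{\Phi}P_E}\le C/\eta$. In particular $\chi'WP_E=\order(\eta^\infty)$.
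\end{lem}

\begin{proof}
Take $G=e^{\Phi_1}-1$ with $\Phi_1(w)=\eta^{-1}\int_{|w|}^\infty(1-\eta-v^2)_+^{1/2}\dd v$. On the support of $G$,
\[
q_G=(1-w^2)G^2-(1-\eta-w^2)(G+1)^2\ge\eta G^2-2G-1\ge\tfrac\eta2G^2-\tfrac3\eta ,
\]
and the resulting inequality is trivial elsewhere. Lemma~\ref{lem:basic} gives $(\frac\eta2-2\delta)\norm{GP_E}^2\le3/\eta$. Finally, $\Phi-\Phi_1\le\Phi(0)-\Phi_1(0)=\pi/4$, and $\Phi\ge\pi/(4\eta)-b$ on the support of $\chi'$.
\end{proof}

\subsection{The optimal weight}
For $w\le0$ we introduce the Langer variable of turning point theory,
\[
s(w)=\eta^{-2/3}(1+w)\,r(w),\qquad r(w)=\Bigl(\frac32\int_0^1\sqrt{t\,(2-t(1+w))}\,\dd t\Bigr)^{2/3}.
\]
The function $r$ is smooth and lies between $2^{1/3}$ and $(1-w)^{1/3}$. A change of variables gives $\frac23|s|^{3/2}=\eta^{-1}\bigl|\int_{-1}^w|1-v^2|^{1/2}\dd v\bigr|$. Hence $s'>0$ and
\begin{equation}\label{eq:langer}
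\eta^2s\,s'^2=1-w^2,\qquad \eta^2s'^2=\eta^{2/3}\,\frac{1-w}{r},\qquad \tfrac23s_+^{3/2}=\Phi(w).
\end{equation}

\begin{prop}\label{prop:sharp}
For $\psi\in\ran P_E$,
\begin{align*}
\eta\,\scp\psi{|\chi'|\,e^{2w/\eta}\psi}&\le(1+o(1))\,\Gamma\,\bigl(\norm\psi^2+\eta^{-1}\scp\psi{(1-\chi)\psi}\bigr),\\
\eta\,\scp\psi{|\chi'|\,e^{-2w/\eta}\psi}&\le(1+o(1))\,\Gamma\,\bigl(\norm\psi^2+\eta^{-1}\scp\psi{\chi\psi}\bigr).
\end{align*}
\end{prop}

\begin{proof}
We prove the first inequality. The second follows by using $G(-w)$ in place of $G(w)$.

Let $\theta(w)$ equal $0$ for $w\le-1-2\eta^{1/3}$, equal $1$ for $w\ge-1-\eta^{1/3}$, and be affine in between. For $w\le0$ put $G_0=\theta\,Y(s(w))$. By \eqref{eq:langer} and the equation for $Y$ we have $q_{Y\circ s}=-\eta^2s'^2$. On $[-1,0]$ this is at least $-(2\eta)^{2/3}$. For $w\le-1$, the quantity $(-q_G)^{1/2}$ is the length of the vector $(\sqrt{w^2-1}\,G,\eta G')$, so
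\[
(-q_{G_0})^{1/2}\le\theta\,\eta s'+\eta\,|\theta'|\,Y(0)\le(1+o(1))\,(2\eta)^{1/3}.
\]
Thus $q_{G_0}\ge-\Lambda$ for all $w\le0$, with $\Lambda=(1+o(1))(2\eta)^{2/3}$.

Put $\xi=w/\eta$ and $\varphi(\xi)=\bigl(1-(1-b^{-1/2})\frac{\xi+b}{2b}\bigr)^{1/2}$, and define the continuous weight
\[
G(w)=\begin{cases}
G_0(w),& \xi\le-b,\\
G_0(-b\eta)\,e^{\xi+b}\,\varphi(\xi),& |\xi|\le b,\\
b^{-1/4}e^{2b}\,G_0(-w),& \xi\ge b.
\end{cases}
\]
In the middle interval,
\[
q_G=G_0(-b\eta)^2\,e^{2\xi+2b}\,\bigl(-2\varphi\varphi'-\varphi'^2-w^2\varphi^2\bigr).
\]
Here $-2\varphi\varphi'=(1-b^{-1/2})/(2b)$, $\varphi'^2\le b^{-3/2}$ and $w^2\varphi^2\le b^2\eta^2$. So the bracket equals $(1+o(1))/(2b)=(1+o(1))\,\eta|\chi'|$. Since $\Phi(b\eta)=\pi/(4\eta)-b+o(1)$, Lemma~\ref{lem:ode} gives $G_0(-b\eta)^2e^{2b}=(1+o(1))Y_\infty^2e^{\pi/(2\eta)}$. For $\xi\ge b$ we have $q_G\ge-e^{4b}\Lambda=-\Lambda/\eta$ and $1-\chi=1$. Altogether,
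\[
q_G\ge(1-o(1))\,Y_\infty^2e^{\pi/(2\eta)}\,\eta|\chi'|\,e^{2w/\eta}-\Lambda-\eta^{-1}\Lambda\,(1-\chi).
\]
Moreover $G\le Y_\infty e^{2b}e^\Phi$, so Lemma~\ref{lem:crude} gives $2\delta\norm{GP_E}^2=\order(\eta)=o(\Lambda)$. Now apply Lemma~\ref{lem:basic} and note that $\Lambda Y_\infty^{-2}e^{-\pi/(2\eta)}=(1+o(1))\Gamma$.
\end{proof}

\subsection{Position determines the sign of the kinetic energy}

\begin{lem}\label{lem:loc}
If $v\in\dom(H)$ vanishes where $w<-\frac12$, then
\[
\norm{\Pi_0v}\le2\norm{(H-E)v}+\eta\norm v .
\]
If $v$ vanishes where $w>\frac12$, the same bound holds for $\norm{\Pi_0^\perp v}$.
\end{lem}

\begin{proof}
Replacing $v$ by $\theta_Rv$, we may assume $v\in\mathcal C$. Truncating $w$ gives a bounded function $\tilde w\ge-\frac12$ with $|\nabla\tilde w|\le\eta$ and $\tilde wv=wv$. By \eqref{eq:commPi0},
\[
\Re\scp{\Pi_0v}{(H-E)v}=\scp{\Pi_0v}{(D+\tilde w)\Pi_0v}+\Re\scp{\Pi_0v}{[\Pi_0,\tilde w]v}
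\ge\tfrac12\norm{\Pi_0v}^2-\tfrac\eta2\norm{\Pi_0v}\norm v .
\]
This proves the first claim. The second is obtained by reversing signs.
\end{proof}

\section{Semi-relativistic limit}\label{sec:main}

\subsection{Approximate quantum dynamics}

\begin{thm}[Semi-relativistic limit]\label{thm:main}
There is a universal $\eta_0>0$ with the following property. Under Assumption~\ref{ass} with $\eta\le\eta_0$, there exist an orthogonal projection $\Pi$, a unitary $U$ with $U\Pi U^*=\Pi_0$, and a selfadjoint operator $\Heff$ on $\ran\Pi_0$ such that:
\begin{enumerate}[(i)]
\item $\norm{[H,\Pi]}\le(1+o(1))\,\Gamma(\eta)$. If $\sup V-\inf V\le\frac12$, then $[H,\Pi]=0$.
\item For all $t\in\R$,
\[
\bigl\|\bigl(e^{-itH}-U^*e^{-it\Heff}U\bigr)\Pi\bigr\|\le|t|\,\norm{[H,\Pi]} .
\]
\item There are explicit bounded operators $\Pi_n,U_n,h_n=\order(\eta^n)$, homogeneous of degree $n$ in $V$, such that for every $N\ge1$, up to errors $\order(\eta^{N+1})$ in operator norm,
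\[
\Pi=\Pi_0+\sum_{n=1}^N\Pi_n,\qquad U=1+\sum_{n=1}^NU_n,\qquad \Heff=\Pi_0H\Pi_0+\sum_{n=2}^Nh_n .
\]
\item In the magnetic case, the Foldy--Wouthuysen transformation of $D$ maps $\ran\Pi_0$ onto $L^2(\R^3,\C^2)$ and $\Pi_0H\Pi_0$ to
\[
\sqrt{1+\mathsf p^*\mathsf p}+V+h_1,\qquad h_1=\order(\eta).
\]
\end{enumerate}
\end{thm}

In the magnetic case $\mu\Gamma=\mathfrak a\,(\eps^2F^2/m)^{1/3}\exp(-\pi m^2c^3/(2\eps F))$, so restoring units gives \eqref{eq:intro}. The correction $h_n$ then has size $\order(c^{2-3n})$.

We first construct the formal series for $\Pi$, then $\Pi$ itself, and finally $U$ and $\Heff$. The first step is carried out in Appendix~\ref{app:series}.

\begin{lem}\label{lem:series}
There are bounded selfadjoint operators $\Pi_n$, $n\ge1$, homogeneous of degree $n$ in $V$, with $\ad_V^k\Pi_n=\order(\eta^{n+k})$ for all $n,k\ge0$ and
\begin{equation}\label{eq:recursion}
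\sum_{j=0}^n\Pi_j\Pi_{n-j}=\Pi_n,\qquad [D,\Pi_n]+[V,\Pi_{n-1}]=0\qquad(n\ge1).
\end{equation}
\end{lem}

Consequently $\Pi^{(N)}=\sum_{n=0}^N\Pi_n$ satisfies
\begin{equation}\label{eq:defects}
\Pi^{(N)}-\Pi_0=\order(\eta),\qquad (\Pi^{(N)})^2-\Pi^{(N)}=\order(\eta^{N+1}),\qquad [H,\Pi^{(N)}]=\order(\eta^{N+1}).
\end{equation}
It is also almost local in $V$. Indeed, an operator $Z=1_{\{V\ge v+d\}}X1_{\{V\le v\}}$ with $d>0$ equals $\int_0^\infty e^{-tV}[V,Z]e^{tV}\dd t$. Iterating gives $\norm Z\le d^{-k}\norm{\ad_V^kX}$ for every $k$. Thus, uniformly in $v$,
\begin{equation}\label{eq:local}
1_{\{V\ge v+1/8\}}\,\Pi^{(N)}\,1_{\{V\le v\}}=\order(\eta^\infty),
\end{equation}
and the same holds for the adjoint.

\begin{lem}\label{lem:compare}
For every $N$ we have $(\Pi^{(N)}-\chi(V-E))\,P_E=\order(\eta^{N+1})$.
\end{lem}

\begin{proof}
Write $T=\Pi^{(N)}$, so that $T-\chi=T(1-\chi)-(1-T)\chi$. Let $\zeta(w)$ equal $0$ for $w\le-\frac12$, equal $1$ for $w\ge-\frac14$, and be affine in between. Put $Z=\zeta\,T(1-\chi)P_E$. By \eqref{eq:local}, $Z=T(1-\chi)P_E+\order(\eta^\infty)$. Next,
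\[
(H-E)Z=Z(H-E)P_E+\bigl(-i\zeta'W\,T(1-\chi)+\zeta[H,T](1-\chi)+i\zeta\,T\chi'W\bigr)P_E .
\]
The three terms in the bracket contribute $\order(\eta^{N+1})$ by \eqref{eq:local}, \eqref{eq:defects} and Lemma~\ref{lem:crude}, respectively. Lemma~\ref{lem:loc} therefore gives
\[
\norm{\Pi_0Z}\le(2\delta+\eta)\norm Z+\order(\eta^{N+1}).
\]
On the other hand $Z=TZ+\order(\eta^{N+1})$ by \eqref{eq:defects}, whence
\[
\norm Z\le\norm{\Pi_0Z}+\order(\eta)\norm Z+\order(\eta^{N+1}).
\]
So $Z=\order(\eta^{N+1})$ for $\eta$ below a threshold depending on $N$. Above that threshold the bound is trivial. The term $(1-T)\chi P_E$ is treated in the same way, with $\zeta(-w)$ and the second half of Lemma~\ref{lem:loc}.
\end{proof}

\begin{lem}\label{lem:Pi}
There is an orthogonal projection $\Pi$ which satisfies Theorem~\ref{thm:main}(i) and $\Pi=\Pi^{(N)}+\order(\eta^{N+1})$ for every $N$.
\end{lem}

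\begin{proof}
Fix a real $\omega\in\mathcal C_c^\infty((-1,1))$ with $\int\omega^2=1$, and put $\omega_E=\delta^{-1/2}\omega((H-E)/\delta)$. Then $\omega_E=P_E\omega_E$ and $\int\norm{\omega_E\phi}^2\dd E=\norm\phi^2$. Hence, for weakly defined integrals,
\begin{equation}\label{eq:orth}
\Bigl\|\int\omega_EX_E\,\omega_E\,\dd E\Bigr\|\le\sup_E\norm{P_EX_EP_E}.
\end{equation}
Define
\[
Q=\int\omega_E\,\chi(V-E)\,\omega_E\,\dd E .
\]
Then $0\le Q\le1$ and $Q\in\mathcal B_H$, with
\begin{equation}\label{eq:HQ}
i[H,Q]=\int\omega_E\,\chi'(V-E)\,W\,\omega_E\,\dd E .
\end{equation}

\emph{Step 1: $Q$ is almost a projection.} Plancherel's theorem in the variable $E$ gives
\[
\int\omega_E\Pi^{(N)}\omega_E\,\dd E=\int|\hat\omega(t)|^2\,e^{-itH/\delta}\,\Pi^{(N)}e^{itH/\delta}\,\dd t=\Pi^{(N)}+\order(\eta^{N+1}/\delta).
\]
With \eqref{eq:orth} and Lemma~\ref{lem:compare} we get $Q=\Pi^{(N)}+\order(\eta^{N-3})$. Using this for $N+4$ yields $Q=\Pi^{(N)}+\order(\eta^{N+1})$ for every $N$. By \eqref{eq:defects}, $Q^2-Q=\order(\eta^\infty)$. So for $\eta\le\eta_0$ the operator
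\[
\Pi:=1_{(1/2,\infty)}(Q)
\]
is a Riesz projection of $Q$. It lies in $\mathcal B_H$, and $\Pi-Q=\order(\eta^\infty)$.

\emph{Step 2: the commutator.} Let $X=\Pi^\perp[H,\Pi]\Pi$. Then $[H,\Pi]=X-X^*$ and $\norm{[H,\Pi]}=\norm X$. Since $Q$ commutes with $\Pi$,
\[
\Pi^\perp[H,Q]\Pi=XQ-QX=X+[X,Q-\Pi].
\]
Therefore $\norm X\le(1+o(1))\norm{\Pi^\perp[H,Q]\Pi}$.

Take unit vectors $\phi_+\in\ran\Pi$ and $\phi_-\in\ran\Pi^\perp$. By \eqref{eq:HQ},
\[
|\scp{\phi_-}{[H,Q]\phi_+}|\le\eta\int\bigl\||\chi'|^{1/2}e^{-w/\eta}\omega_E\phi_-\bigr\|\,\bigl\||\chi'|^{1/2}e^{w/\eta}\omega_E\phi_+\bigr\|\,\dd E .
\]
The Cauchy--Schwarz inequality and Proposition~\ref{prop:sharp} bound this by
\[
(1+o(1))\,\Gamma\,\bigl(1+\eta^{-1}\scp{\phi_-}{Q\phi_-}\bigr)^{1/2}\bigl(1+\eta^{-1}\scp{\phi_+}{(1-Q)\phi_+}\bigr)^{1/2}.
\]
Both scalar products are at most $\norm{Q-\Pi}=\order(\eta^\infty)$. Hence $\norm X\le(1+o(1))\Gamma$.

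\emph{Step 3: small oscillation.} Suppose $\sup V-\inf V\le\frac12$. If $\chi(V-E)$ is not constant, then $|w|\le\frac12+b\eta$ everywhere. This gives $|H-E|\ge\frac12-b\eta>\delta$ and $\omega_E=0$. So the integrand in \eqref{eq:HQ} vanishes for every $E$, and $[H,\Pi]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) and the expansion of $\Pi$ are Lemma~\ref{lem:Pi}. By (i) and \eqref{eq:defects}, the expansion also holds in the norm of $\mathcal B_H$. In particular $\Delta=\Pi-\Pi_0$ is $\order(\eta)$ in $\mathcal B_H$. The Sz.-Nagy formula \cite[I.4.6]{Kato}
\begin{equation}\label{eq:nagy}
U=(1-\Delta^2)^{-1/2}\bigl(1+(2\Pi_0-1)\Delta\bigr)
\end{equation}
defines a unitary with $U\Pi U^*=\Pi_0$, and its power series converges in $\mathcal B_H$.

The operator $\widetilde H=H-X-X^*$ is selfadjoint on $\dom(H)$ and commutes with $\Pi$. Let $\Heff=\Pi_0UHU^*\Pi_0$ be the part of $U\widetilde HU^*$ in $\ran\Pi_0$. Then $U^*e^{-it\Heff}U\Pi=e^{-it\widetilde H}\Pi$. Since $\norm{H-\widetilde H}=\norm{[H,\Pi]}$, Duhamel's formula proves (ii).

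Insert the expansion of $\Delta$ into \eqref{eq:nagy} and let $U_n$ be the term of degree $n$ in $V$, with $U_0=1$. This is a polynomial in $\Pi_0,\dots,\Pi_n$. By Lemma~\ref{lem:series}, $U_n$ and $[D,U_n]$ are $\order(\eta^n)$ and $[V,U_n]=\order(\eta^{n+1})$. The expansion of $U$ holds in $\mathcal B_H$. From $UHU^*=H+U[H,U^*]$ we obtain the expansion of $\Heff$ with
\[
h_n=\Pi_0\Bigl(\sum_{j+k=n}U_j[D,U_k^*]+\sum_{j+k=n-1}U_j[V,U_k^*]\Bigr)\Pi_0,\qquad n\ge2 .
\]
The term of degree one, $\Pi_0[D,U_1^*]\Pi_0$, vanishes because $U_1=(2\Pi_0-1)\Pi_1$ is off-diagonal by \eqref{eq:recursion}. This proves (iii).

In the magnetic case $|D|=\sqrt{1+\mathsf p^*\mathsf p}\oplus\sqrt{1+\mathsf p\mathsf p^*}$ commutes with $\beta$, and $D\beta+\beta D=2$. So $\Delta_0=\Pi_0-\frac12(1+\beta)$ satisfies $\Delta_0^2=\frac12(1-|D|^{-1})\le\frac12$. The Foldy--Wouthuysen transformation is $\UFW=(1-\Delta_0^2)^{-1/2}(1+\beta\Delta_0)$. It commutes with $|D|$ and maps $\Pi_0$ to $\frac12(1+\beta)$, hence $D$ to $\beta|D|$. Its power series and \eqref{eq:commPi0} give $[V,\UFW]=\order(\eta)$. On the core $\dom(D)\cap\dom(V)$ we therefore have
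\[
\UFW H\UFW^*=\beta|D|+V+\UFW[V,\UFW^*].
\]
The upper left block of this identity is (iv).
\end{proof}

\subsection{Spectral results}
Since $\norm{H-\widetilde H}=\norm{[H,\Pi]}$, the spectrum of $H$ lies within Hausdorff distance $(1+o(1))\Gamma$ of the union of $\sigma(\Heff)$ and the spectrum of the positronic block $\Pi_0^\perp UHU^*\Pi_0^\perp$.

\section{Optimality}\label{sec:opt}

\subsection{Statement of the results}
The next theorem shows that no other choice of electronic subspace near $\ran\Pi_0$ does better than ours.

\begin{thm}[Optimality]\label{thm:opt}
For every small $\eta$ there are $A,V\in\mathcal C_c^\infty$ with $|\nabla V|\le\eta$ such that, in the magnetic case:
\begin{enumerate}[(i)]
\item Every orthogonal projection $\Pi'\in\mathcal B_H$ satisfies
\[
\norm{[H,\Pi']}\ge\bigl(1-2\norm{\Pi'-\Pi_0}-o(1)\bigr)\,\Gamma .
\]
\item There is a unit vector $\Psi_0\in\ran\Pi_0$ such that, for all $t$,
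\[
\norm{\Pi_0^\perp e^{-itH}\Psi_0}=|\sin\Gamma t|+o(1)\,(1+\Gamma|t|).
\]
\end{enumerate}
\end{thm}

This leads to a statement which involves no auxiliary projection.

\begin{cor}\label{cor:time}
For $0\le\vartheta\le\pi/2$,
\[
\lim_{\eta\to0}\ \sup_{D,V}\ \bigl\|\Pi_0^\perp\,e^{-i\vartheta H/\Gamma(\eta)}\,\Pi_0\bigr\|=\sin\vartheta .
\]
The supremum may be taken over all $D,V$ satisfying \eqref{eq:scaled}, or only over the magnetic case with $A,V\in\mathcal C_c^\infty$.
\end{cor}

Magnetic fields are needed only to attain the numerical constant.

\begin{prop}\label{prop:electric}
There is a constant $C$ with the following property. For every small $\eta$ there is a periodic, piecewise affine $V=V(x_1)$ with $|V'|=\eta$ such that, for $A=0$, every orthogonal projection $\Pi'\in\mathcal B_H$ with $\norm{\Pi'-\Pi_0}\le1/C$ satisfies $\norm{[H,\Pi']}\ge\Gamma/C$.
\end{prop}

Both constructions are one-dimensional. Take $E=0$, write $x$ for $x_1$, and denote $\dd/\dd x$ by a dot. Let $V=w(x)$ and $A=(\Im a,-\Re a,0)$ for a complex function $a(x)$. On spinors depending only on $x$ whose second and third components vanish, $H$ acts as a $2\times2$ operator $h$. For $\psi=(f,ig)$ it reads
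\begin{equation}\label{eq:h}
(h\psi)_1=\dot g+\bar ag+(1+w)f,\qquad (h\psi)_2=-i\bigl(\dot f-af+(1-w)g\bigr).
\end{equation}
If $w$ is odd and $a(-x)=\overline{a(x)}$, then $h$ anticommutes with $\psi(x)\mapsto\sigma_1\psi(-x)$.

Let $\tilde\chi(w)$ equal $1$ for $w\le-\frac12$, equal $0$ for $w\ge\frac12$, and be affine in between. Lemma~\ref{lem:loc}, applied to $(1-\tilde\chi)\Psi$ and $\tilde\chi\Psi$, shows that
\begin{equation}\label{eq:Pichi}
\norm{(\Pi_0-\tilde\chi)\Psi}\le4\norm{H\Psi}+6\eta\norm\Psi,\qquad\Psi\in\dom(H).
\end{equation}

\subsection{An extremal field}

\begin{lem}\label{lem:quasi}
There are $A,V\in\mathcal C_c^\infty$ with $|\nabla V|\le\eta$ and a unit vector $\Psi\in\dom(H)$ such that $V=\eta x_1$ on the support of $\Psi$ and
\[
H\Psi=-i\Gamma\sgn(V)\,\Psi+o(\Gamma),\qquad \norm{1_{\{\pm V\ge1/2\}}\Psi}^2=\tfrac12+o(1).
\]
\end{lem}

\begin{proof}
We choose the wave function first and read off the vector potential. Let $w=\eta x$.

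\emph{Step 1: the half-line $x\le0$.} Let $s=s(w)$, $s_0=s(0)$, and evaluate $Y$, $Y'$ and $M$ at $s$. Put
\[
\tau=\frac{\dot s\,Y'}{(1-w)Y},\qquad y=\frac M{Y^2},\qquad \lambda=\frac{Y^2}{Y(s_0)^2}\le1,\qquad k=(1-w)\tau+\frac{1+w}\tau .
\]
By \eqref{eq:langer}, $s\dot s^2=1-w^2$, so $k=\dot s\,(Y'/Y+sY/Y')$. Using $M'=M/(YY')$ and $Y'^2-sY^2=1$, we find
\begin{equation}\label{eq:ydot}
\dot y=-ky,\qquad M'=\frac{\dot s\,y}{(1-w)\tau}.
\end{equation}
Define
\[
f=\sqrt{y/\tau}\,(1-i\lambda),\qquad g=\sqrt{y\tau}\,(1+i\lambda),\qquad a=\frac{\dot f+(1-w)g}{f}.
\]
Then $(h\psi)_2=0$, and with $Z=\bar fg$ equation \eqref{eq:h} gives
\begin{equation}\label{eq:hZ}
\bar f\,(h\psi)_1=\dot Z+(1-w)|g|^2+(1+w)|f|^2=\dot Z+k|Z| .
\end{equation}
In terms of $\zeta=y\lambda=M/Y(s_0)^2$ we have $Z=y-\zeta^2/y+2i\zeta$ and $|Z|=y+\zeta^2/y$. Hence $\dot Z+k|Z|=2i\dot\zeta\,(1+i\lambda)$. With \eqref{eq:ydot} and \eqref{eq:langer}, this yields
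\[
h\psi=i\gamma\,u,\qquad u=\bigl(\sqrt{y/\tau},0\bigr),\qquad \gamma=\frac{2\eta^{2/3}}{r(w)\,Y(s_0)^2}=(1+o(1))\,\frac{2^{1/3}}{r(w)}\,\Gamma .
\]

To compute norms we change variables from $x$ to $s$:
\[
\frac y\tau\,\dd x=\eta^{-2/3}\,r\,M'\,\dd s,\qquad y\tau\,\dd x=\frac{MY'}{(1-w)Y^3}\,\dd s .
\]
We have $1\le r\le(2+|s|)^{1/3}$. For fixed $s$ and $\eta\to0$ we have $w\to-1$, $r\to2^{1/3}$ and $\lambda\to0$. Lemma~\ref{lem:ode} and dominated convergence now show that $\norm u^2=(2^{1/3}+o(1))\,\eta^{-2/3}$ in $L^2(-\infty,0)$ and that
\begin{equation}\label{eq:norms}
\norm{\psi-u}+\norm{1_{\{w>-1/2\}}u}+\Gamma^{-1}\norm{h\psi-i\Gamma u}=o(\norm u).
\end{equation}

\emph{Step 2: reflection.} We have $\lambda(0)=1$ and $\tau(0)^2=1+\dot s(0)^2Y(s_0)^{-2}=1+\order(\Gamma)$. On $[-1,0]$, replace $\tau$ by $\tau\cdot\tau(0)^{-(1+x)}$ in the definitions of $f$ and $g$, and redefine $a$ accordingly. This leaves $Z$ unchanged. On this interval $\tau=1+o(1)$ and $y=\order(1)$, so by the first equality in \eqref{eq:hZ} both $\psi$ and $h\psi$ change by $\order(\Gamma)$. Thus \eqref{eq:norms} persists.

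Now $g(0)=if(0)$, that is, $\psi(0)=-\sigma_1\psi(0)$. Extend to $x>0$ by $\psi(x)=-\sigma_1\psi(-x)$ and $a(x)=\overline{a(-x)}$. Then $\psi$ is locally Lipschitz, $a$ is locally bounded, and $(h\psi)(x)=\sigma_1(h\psi)(-x)$. Hence
\[
h\psi=-i\Gamma\sgn(x)\,\psi+o(\Gamma\norm\psi)\quad\text{in }L^2(\R),
\]
and each of the sets $\{\pm w\ge\frac12\}$ carries a fraction $\frac12+o(1)$ of $\norm\psi^2$.

\emph{Step 3: three dimensions.} Let $\Psi$ be the normalization of $\psi(x_1)\prod_{j=1}^3\theta(x_j/R)$, where $\theta\in\mathcal C_c^\infty(\R)$ equals $1$ near $0$. The additional errors vanish as $R\to\infty$, so we can fix $R$ such that they are $o(\Gamma)$. Since $\Psi$ is bounded and compactly supported, approximating $A$ in $L^2(\operatorname{supp}\Psi)$ by an element of $\mathcal C_c^\infty$ changes $H\Psi$ as little as we wish. Finally, $\eta x_1$ agrees near $\operatorname{supp}\Psi$ with a compactly supported $\eta$-Lipschitz function, and we let $V$ be a radial mollification of that function.
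\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
By \eqref{eq:Pichi}, the vector of Lemma~\ref{lem:quasi} satisfies $\Pi_0\Psi=1_{\{V<0\}}\Psi+o(1)$. So $\norm{\Pi_0\Psi}^2=\frac12+o(1)$ and $H\Psi=i\Gamma(2\Pi_0-1)\Psi+o(\Gamma)$. It follows that
\[
\scp\Psi{i[H,\Pi']\Psi}=2\Gamma\Re\scp{(2\Pi_0-1)\Psi}{\Pi'\Psi}+o(\Gamma)\ge\bigl(1-2\norm{\Pi'-\Pi_0}-o(1)\bigr)\Gamma ,
\]
which proves (i).

Now take $\Pi'=\Pi$ from Theorem~\ref{thm:main}. The operator $i[H,\Pi]$ has norm at most $(1+o(1))\Gamma$, and its expectation in $\Psi$ is at least $(1-o(1))\Gamma$. Hence $i[H,\Pi]\Psi=\Gamma\Psi+o(\Gamma)$. For $\Psi_+=\Pi\Psi$ and $\Psi_-=\Pi^\perp\Psi$ we get
\[
H\Psi_+=\Pi H\Psi+[H,\Pi]\Psi=-i\Gamma\Psi_-+o(\Gamma),\qquad H\Psi_-=i\Gamma\Psi_++o(\Gamma).
\]
By Duhamel's formula,
\[
e^{-itH}\Psi_+=\cos(\Gamma t)\,\Psi_+-\sin(\Gamma t)\,\Psi_-+o(1)\,\Gamma|t| .
\]
Since $\Pi-\Pi_0=\order(\eta)$, part (ii) holds with $\Psi_0=\Pi_0\Psi/\norm{\Pi_0\Psi}$.
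\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:time}]
The lower bound is Theorem~\ref{thm:opt}(ii). For the upper bound we use the Mandelstam--Tamm argument. For a unit vector $\phi\in\dom(H)\cap\ran\Pi$, the function $p(t)=\norm{\Pi^\perp e^{-itH}\phi}^2$ obeys $|p'|\le2\norm{[H,\Pi]}\sqrt{p(1-p)}$. Hence $\arcsin\sqrt{p(t)}\le|t|\,\norm{[H,\Pi]}$. Now use Theorem~\ref{thm:main}(i) and $\Pi-\Pi_0=\order(\eta)$.
\end{proof}

\begin{remark}
The fields in Theorem~\ref{thm:opt} depend on $\eta$, but only their values on the compact support of $\Psi$ matter. Given a sequence $c_k\to\infty$, return to physical units and translate the corresponding examples in the $x_2$-direction until they are far apart. This gives a single smooth $A$ for which, with $V=Fx_1$, the conclusions of Theorem~\ref{thm:opt} hold along the whole sequence.
\end{remark}

\subsection{Purely electric fields}

\begin{proof}[Proof of Proposition~\ref{prop:electric}]
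Put $\ell=\eta^{-1/3}$ and $S=\pi/(2\eta)$, so that $\Gamma=\mathfrak a\,\ell^{-2}e^{-S}$. With $a=0$ and $w=\eta x$, solve $h\psi=0$ with $f(0)=1$ and $g(0)=i$. Then $\Im\bar fg=1$ everywhere, and $y=\Re\bar fg$ satisfies $\dot y=-(1-w)|g|^2-(1+w)|f|^2$.

\emph{Step 1: the forbidden region.} On $[x_*,0]$, where $x_*=\ell-1/\eta$, put $\kappa=\sqrt{1-w^2}$ and $\tau=\kappa/(1-w)$. The vector $(\sqrt\tau f,g/\sqrt\tau)$ solves a linear system with matrix $\frac\eta{2\kappa^2}\sigma_3-\kappa\sigma_1$. This matrix has norm at most $\kappa+\eta^2/(8\kappa^5)$, and $\int_{x_*}^0\eta^2\kappa^{-5}\dd x\le1$. Moreover $\dot y\le-2\kappa\sqrt{1+y^2}$. Therefore
\begin{equation}\label{eq:wkb}
\tau|f|^2+|g|^2/\tau\le Ce^{S-2\Phi(w)},\qquad y\ge\sinh\bigl(S-2\Phi(w)\bigr).
\end{equation}
At $x_*$ we have $\Phi=\order(1)$ and $\tau\asymp1/\ell$. So \eqref{eq:wkb} and $|f|\ge y/|g|$ give $|f(x_*)|^2\asymp\ell e^S$ and $|g(x_*)|^2\le Ce^S/\ell$.

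\emph{Step 2: the turning point.} Move to the left from $x_*$. As long as $y>0$, the modulus $|f|$ increases, because $(|f|^2)\dot{}=-2(1-w)y$. The quotient $\varrho=y/|f|^2=\Re(g/f)$ satisfies
\[
\dot\varrho=-(1+w)+(1-w)\bigl(\varrho^2-|f|^{-4}\bigr),
\]
which is at least $\frac12\ell^{-2}+\varrho^2$ once $x\le x_*-2\ell$. Hence $y$ has a first zero $x_0\in[x_*-5\ell,x_*)$. There
\[
|g(x_0)|^2=|f(x_0)|^{-2}\le C\ell^{-1}e^{-S}.
\]
On $[x_0,x_*]$ the vector $(f,\ell g)$ solves a system with coefficients $\order(1/\ell)$, so $|\psi|^2\le C\ell e^S$ there. On $[x_*,0]$ we use \eqref{eq:wkb}, $1/\tau\le C\ell$ and $\Phi\ge\frac23((x+1/\eta)/\ell)^{3/2}$. Together these give $\int_{x_0}^0|\psi|^2\le C\ell^2e^S$.

Fix a smooth $\vartheta$ with $\vartheta'(0)=1$ and $\vartheta=0$ on $[1,\infty)$. Add to $(f,g)$ the pair
\[
f_1=\ell\,g(x_0)\,(1-w(x_0))\,\vartheta\bigl((x-x_0)/\ell\bigr),\qquad g_1=-\dot f_1/(1-w).
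\]
The new $g$ vanishes at $x_0$. We still have $(h\psi)_2=0$, while $(h\psi)_1=\dot g_1+(1+w)f_1$ is $\order(|g_1(x_0)|/\ell)$ and supported in $[x_0,x_0+\ell]$. Thus
\begin{equation}\label{eq:cell}
\int_{x_0}^0|\psi|^2\le C/\Gamma,\qquad \int_{x_0}^0|h\psi|^2\le C\,\Gamma .
\end{equation}

\emph{Step 3: periodic extension.} Extend $\psi$ to $[x_0,-x_0]$ by $\psi(x)=-\sigma_1\psi(-x)$. Its lower component vanishes at $x_0$ and its upper component at $-x_0$. Extend $w$ evenly about these two points, and $\psi$ by
\[
\psi(x_0-t)=\sigma_3\psi(x_0+t),\qquad \psi(-x_0+t)=-\sigma_3\psi(-x_0-t).
\]
These reflections commute with $h$. We obtain a periodic $V=w$ and a continuous antiperiodic $\psi$. Each interval on which $w$ is monotone contributes $2$ to $\int\psi^*\,i[h,\tilde\chi]\psi$, because $\psi^*\sigma_1\psi=-2$ where $|w|\le\frac12$ in $[x_0,-x_0]$.

Cutting off slowly in all three variables and using \eqref{eq:cell}, we find a unit vector $\Psi$ with
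\[
j:=\scp\Psi{i[H,\tilde\chi]\Psi}\ge\Gamma/C,\qquad \norm{H\Psi}^2\le C\,\Gamma j\le C'j^2 .
\]
Since $j\le\eta$, estimate \eqref{eq:Pichi} gives $(\Pi_0-\tilde\chi)\Psi=\order(\eta)$. Therefore
\[
\scp\Psi{i[H,\Pi']\Psi}\ge j-2\norm{H\Psi}\,\bigl(\norm{\Pi'-\Pi_0}+\order(\eta)\bigr)\ge j/2
\]
whenever $\eta$ and $\norm{\Pi'-\Pi_0}$ are below a universal constant.
\end{proof}

\section{Discussion and related literature}\label{sec:discussion}

\subsection{Approximation of dynamics}
Compared with \cite[Theorem~4.4]{FL}, Theorem~\ref{thm:main} removes every condition on the magnetic field, the boundedness of $V$, and all smoothness of $V$ beyond a Lipschitz bound. It replaces the error $\order(c^{-\infty})$ by the optimal one. The constants in our expansions do not depend on the fields at all.

Almost invariant subspaces for a gapped operator in a weak electric field go back to A.~and G.~Nenciu \cite{NN}, who obtained errors smaller than any power of the field. For the Dirac operator with smooth, slowly varying fields such results are due to Brummelhuis and Nourrigat \cite{BN} and to Panati, Spohn and Teufel \cite{PST}. G.~Nenciu \cite{Nen93,Nen02} developed the theory to exponential order, and \eqref{eq:recursion} is the recursion of his adiabatic expansion. Since $e^{itV}De^{-itV}=D-tW$ is analytic in $t$, an error $e^{-\kappa/\eta}$ with \emph{some} $\kappa>0$ is what one expects from that method, and we do not claim exponential smallness as such to be new.

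Precise exponential rates are known for transition probabilities in time-adiabatic problems, see Joye and Pfister \cite{JP} and Martinez \cite{Mar}. For a class of two-level systems, Betz and Teufel \cite{BT} found the exact asymptotics of the superadiabatic coupling. The square of our exponential factor is the one computed by Sauter \cite{Sau} and Schwinger \cite{Sch} for a constant field. We know of no earlier result which proves this rate in operator norm for arbitrary static fields, or which identifies the optimal prefactor.

\subsection{Block diagonalization methods}
Exact decoupling is known when the full operator keeps a gap: for purely magnetic fields \cite{Tha}, for potentials with $\norm V_\infty<mc^2$ (Langer and Tretter \cite{LT}), and for Coulomb potentials (Siedentop and Stockmeyer \cite{SS}, and Cuenin \cite{Cue}, who also admits magnetic fields). The vanishing of the error for potentials of small oscillation is thus a known phenomenon, which our construction reproduces. The substance of Theorem~\ref{thm:main} lies in the range where $V$ closes the gap. There, exact decoupling by a projection close to $\Pi_0$ is in general impossible, by Theorem~\ref{thm:opt}.

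\subsection{Tunneling estimates}
Lemma~\ref{lem:basic} is an estimate of Agmon--Combes--Thomas type. The decay rate $\sqrt{1-w^2}$ for Dirac operators is familiar from the work of Wang \cite{Wang} and Nenciu \cite{Nen94}, and a square-root rate in general spectral gaps was obtained by Barbaroux, Combes and Hislop \cite{BCH}. Expressing the coupling of two wells as a current is the idea behind the interaction matrix of Helffer and Sj\"ostrand \cite{HS}. What we add is the projection built from energy-dependent cutoffs, the optimal weight $Y$, and the extremal field constructed from the same function.

\subsection{Limitations}
Our fields are static, and the results concern the one-particle equation. The bound is optimal over the class of all fields with a given $\eta$; an individual field may do better. For $A=0$ we have determined the optimal error only up to a constant factor. We make no statement about pseudodifferential symbols, which \cite{FL} provides for smooth fields, nor about the non-relativistic expansion treated there.

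\appendix

\section{Proof of Lemma~\ref{lem:ode}}\label{app:ode}

Along any solution, $u=1+sY^2$ satisfies $u'=Y^2+2sY\sqrt u$. If $u$ tends to zero at a point, then $u'$ tends to a positive number there. So $u$ cannot reach zero from the left, and every solution on $\R$ has $Y'>0$ and is smooth.

Let $Y_L$ be the solution with $Y_L(-L)=0$. By the preceding remark and the linear growth of the equation, it exists on $[-L,\infty)$. Solutions do not cross, so $Y_L$ increases with $L$. We have $Y_L\le|s|^{-1/2}$ for $s<0$, and Gronwall's lemma then gives local bounds on all of $\R$. The limit $Y$ is a positive solution. If $Y_1<Y_2$ were two such solutions, $Y_2-Y_1$ would be positive and decreasing for $s<0$, yet tend to zero at $-\infty$. This proves uniqueness.

For $s\ge0$ we have $(\log Y)'=\sqrt{s+Y^{-2}}$, so $0\le(\log Y)'-\sqrt s\le1/Y$. The left inequality shows that $Y\ge Y(0)\exp(\frac23s^{3/2})$. The right one then shows that $Y_\infty$ is finite. It also follows that $M$ is well defined, that $M(\infty)=1$, and that the integrals in the lemma converge at $+\infty$.

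For $s\le-1$ we have $Y\le1$ and $Y'\le1$, hence $M(s)\le e^{s+1}$. This gives $\int M'=1$ and $\int|s|M'<\infty$. For the last integral it suffices to show that $Y(s)\ge\frac12|s|^{-1/2}$ for $s\le-1$. If this failed at $s_1$, then $|s|Y^2\le\frac12$ and $Y'\ge2^{-1/2}$ on $[s_1-1,s_1]$. This would force $Y(s_1)\ge2^{-1/2}>\frac12$, a contradiction. \qed

\section{Proof of Lemma~\ref{lem:series}}\label{app:series}

With $R=(D-i\nu)^{-1}$ define
\[
R_0=R,\qquad R_n=-R\,[V,R_{n-1}],\qquad \Pi_n=\frac1{2\pi}\int_\R R_n\,\dd\nu\quad(n\ge1).
\]
We have $[V,R]=-iRWR$ and $[V,W]=0$. So $\ad_V^kR_n$ is a universal linear combination of products of $n+k$ factors $W$ and $2n+k+1$ factors $R$. Integration in $\nu$ gives the asserted bounds and the homogeneity.

Suppose first that $V$ is bounded. Let $\lambda$ be real with $|\lambda|\norm V\le\frac14$, and put $R^\lambda=(D+\lambda V-i\nu)^{-1}$. The convergent series
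\[
X=\sum_{k\ge0}\lambda^k(R^\lambda)^{k+1}V^k
\]
satisfies $(D+\lambda V-i\nu)X-\lambda XV=1$, that is, $X=R-\lambda R[V,X]$. The right-hand side is a contraction in $X$, so $X=\sum_n\lambda^nR_n$. Since $\int(R^\lambda)^{k+1}\dd\nu=0$ for $k\ge1$, we obtain
\[
\sum_{n\ge1}\lambda^n\Pi_n=\frac1{2\pi}\int(R^\lambda-R)\,\dd\nu=1_{(0,\infty)}(D+\lambda V)-\Pi_0 .
\]
Thus $\sum_{n\ge0}\lambda^n\Pi_n$ is an orthogonal projection commuting with $D+\lambda V$. Comparing coefficients gives $\Pi_n^*=\Pi_n$ and \eqref{eq:recursion}.

For general $V$, use the truncations $V_j=\max(-j,\min(V,j))$. The matrices $\alpha\cdot\nabla V_j$ are uniformly bounded and converge strongly to $W$. The corresponding operators $\Pi_n$ and $[V_j,\Pi_{n-1}]$ are integrals of products of these matrices and resolvents, so they converge strongly as well. The identities therefore pass to the limit. \qed

\end{document}
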